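# Which manifolds carry a homogeneous quaternionic Kähler structure of a given class?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous quaternionic Kähler structures have five components, and hence fall into 32 classes. Castrillón López, Gadea and Swann proved that a non-zero structure of class $\mathcal{QK}_{123}$ exists only on quaternionic hyperbolic space. We solve the corresponding problem for all 32 classes. We also show that exactly 13 non-zero types occur.

## 1. Introduction

Throughout, $M$ is a connected, simply connected, complete quaternionic Kähler manifold of dimension $4n\ge 8$ and, as in [CGS], of non-zero scalar curvature. A *homogeneous structure* is a tensor $S$ such that the metric, the Riemann tensor, the fundamental four-form and $S$ are parallel for $\nabla-S$.

By Fino [F], $S=S_1+\dots+S_5$, with $S_i$ in an irreducible $Sp(n)Sp(1)$-module $\mathcal{QK}_i$. We use the tensorial definitions of these modules from [CGS], recalled in §2. The *type* of $S$ is the set $\{i:S_i\neq0\}$. The *class* $\mathcal{QK}_I$ is $\bigoplus_{i\in I}\mathcal{QK}_i$.

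**Previous results.** The main theorem of [CGS] says that $M$ has a non-zero structure in $\mathcal{QK}_{123}$ if and only if $M=\mathbb HH^n$, and that the type is then $3$. Structures in $\mathcal{QK}_{245}$ correspond to unimodular groups, and force $M$ to be symmetric [AC1]. Later work computed the types of homogeneous descriptions of particular spaces, notably the eight-dimensional symmetric ones [CGO] and the rank-three Alekseevsky spaces [BGO]. The homogeneous structures on real and complex hyperbolic space are described in [CGS2, CC]. The homogeneous manifolds $M$ themselves are now known [BL]: they are the compact Wolf spaces and the Alekseevsky spaces. The latter include the non-compact symmetric spaces.

To my knowledge, no class meeting both $\{1,3\}$ and $\{4,5\}$, other than the full class, had been characterised. Put
$$\mathrm{Gr}^n_{\mathbb R}=\frac{SO_0(n,4)}{SO(n)\times SO(4)},\qquad \mathrm{Gr}^n_{\mathbb C}=\frac{SU(n,2)}{S(U(n)\times U(2))},\qquad M_G=\frac{G_{2(2)}}{SO(4)} .$$
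Recall that $\mathrm{Gr}^2_{\mathbb R}=\mathrm{Gr}^2_{\mathbb C}$.

**Theorem A.** *$M$ admits a non-zero homogeneous structure in $\mathcal{QK}_I$ if and only if, up to homothety, it appears in the row of $I$.*

| $I$ | $M$ |
|---|---|
| subsets of $245$ or of $125$ | none |
| $3,\ 13,\ 23,\ 123,\ 34,\ 234,\ 35,\ 235$ | $\mathbb HH^n$ |
| $14,\ 124$ | $\mathbb HH^n$, $\mathrm{Gr}^3_{\mathbb C}$, $\mathrm{Gr}^4_{\mathbb R}$ |
| $135$ | $\mathbb HH^n$, $\mathrm{Gr}^n_{\mathbb R}$ |
| $134,\ 1234$ | $\mathbb HH^n$, $\mathrm{Gr}^n_{\mathbb C}$, $\mathrm{Gr}^n_{\mathbb R}$ |
| $1235$ | all non-compact symmetric $M$ |
| $145,\ 345$ | all Alekseevsky spaces except $M_G$ |
| $1245,\ 1345,\ 2345,\ 12345$ | all Alekseevsky spaces |

**Theorem B.** *In every dimension $4n\geq8$, the types of non-zero homogeneous structures are exactly*
$$3,\ 14,\ 134,\ 135,\ 145,\ 235,\ 345,\ 1234,\ 1235,\ 1245,\ 1345,\ 2345,\ 12345 .$$
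*The types occurring on $\mathbb HH^n$ are exactly the ten of these other than $135$, $1234$ and $1235$.*

The theorem of [CGS] is the case $I=123$. By Theorem A, exactly three maximal classes characterise $\mathbb HH^n$, namely $123$, $234$ and $235$. The single condition $S_4=0$ characterises the non-compact symmetric spaces, and $S_5=0$ characterises the classical ones among them.

Some individual examples below occur in the papers cited above; the classification is what is new. The proof uses the known structure of the spaces $M$, stated in §3, to reduce the problem to one linear equation.

## 2. Linear algebra

Let $V=T_oM$, $Q=\operatorname{span}(J_1,J_2,J_3)$ and $J_0=\mathrm{Id}$. The index $\alpha$ runs over $1,2,3$, and $\mu$ over $0,1,2,3$. Put $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. Write
$$S_X=a(X)+T_X,\qquad a(X)=\sum a_\alpha(X)J_\alpha\in Q,\qquad T_X\in\mathfrak{sp}(n).$$
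Let $T_{XYZ}=\langle T_XY,Z\rangle$, and let $c(S)=\sum S_{e_r}e_r$ for an orthonormal basis $(e_r)$. The five modules are as follows.

- $\mathcal{QK}_1$ consists of the tensors $a(X)=\sum\langle X,J_\alpha\eta\rangle J_\alpha$, with $\eta\in V$.
- $\mathcal{QK}_2$ consists of the $a$ with $c(a)=0$.
- $\mathcal{QK}_3$ consists of the tensors $T_X=\sum J_\mu v\wedge J_\mu X$, with $v\in V$.
- $\mathcal{QK}_5$ consists of the $T$ whose cyclic sum vanishes.
- $\mathcal{QK}_4$ is the orthogonal complement of $\mathcal{QK}_{35}$ in $V^*\otimes\mathfrak{sp}(n)$.

We have $S_1=0$ if and only if $c(a)=0$, and $S_3=0$ if and only if $c(T)=0$. The definitions also make sense on a quaternionic line, where $\mathcal{QK}_4=0$.

The *compression* of a tensor to a subspace is its restriction as a multilinear form. Let $\operatorname{pr}:\operatorname{End}V\to\mathfrak{sp}(n)$ be the orthogonal projection. Thus $\operatorname{pr}F$ is the skew part of the $\mathbb H$-linear part $\frac14\sum J_\mu^{-1}FJ_\mu$. Write $T_\bullet X$ for the endomorphism $Y\mapsto T_YX$.

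**Lemma 1.**

(a) *$T\in\mathcal{QK}_5$ if and only if $T_X=2\operatorname{pr}(T_\bullet X)$ for all $X$. Moreover, $T_5=0$ if and only if, for all $X$,*
$$T_X=-4\operatorname{pr}(T_\bullet X).\tag{1}$$

(b) *The map $T\mapsto T_5$ commutes with compression to quaternionic subspaces and with extension by zero. If $V=V_1\oplus V_2$ is an orthogonal quaternionic splitting, it suffices to check (1) for $X\in V_i$ after compression to $V_j$, for all $i,j$.*

(c) *Suppose $T_4=0$, and let $v$ be the vector defining $T_3$. If $\ell$ is a quaternionic line orthogonal to $Z$, then $\sum\langle T_ee,Z\rangle=4\langle v,Z\rangle$, where $e$ runs over an orthonormal basis of $\ell$.*

*Proof.* Put $(\Lambda T)_X=\operatorname{pr}(T_\bullet X)$. Then
$$(\Lambda T)_{XYZ}=-\tfrac18\sum_\mu\big(T_{J_\mu Y,J_\mu Z,X}+T_{J_\mu Z,X,J_\mu Y}\big),$$
so $-8\Lambda$ is the operator $L$ of [CGS].

Write $V_{\mathbb C}=E\otimes H$ and $T=t_{Aabc}\,\epsilon_{BC}$, where $t$ is symmetric in the $E$-indices $b,c$. The identity $t_A\epsilon_{BC}+t_B\epsilon_{CA}+t_C\epsilon_{AB}=0$ gives
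$$(\Lambda t)_{Aabc}=\tfrac14(t_{Abca}+t_{Acab}).$$
Hence $\Lambda=\frac12$ on $[S^3E\,H]$, and $\Lambda=-\frac14$ on its complement $[EH]+[KH]$.

If the cyclic sum of $T$ vanishes, the first formula gives $\Lambda T=\frac12T$. Conversely, $S^3E\otimes H$ does not occur in the third exterior power of $E\otimes H$. So $\mathcal{QK}_5=[S^3E\,H]$ and $3T_5=T+4\Lambda T$. This proves (a) and the first part of (b). The second part follows from the total symmetry of $T_5$ in its $E$-indices.

For (c), $T_3$ contributes $4\langle v,Z\rangle$. The compressions of $T_5$ to $\ell\oplus\mathbb HZ$ and to $\mathbb HZ$ both have $c=0$, so $T_5$ contributes nothing. ∎

*Remark.* With the tensorial definitions, therefore, $\mathcal{QK}_4=[KH]$ and $\mathcal{QK}_5=[S^3E\,H]$. These two identifications are interchanged in the arXiv text of [CGS].

## 3. Reduction to a linear equation

Identify a Killing field $Y$ with $(Y_o,(\nabla Y)_o)$. By [AS, TV], $S$ is the value at $o$ of a homogeneous structure exactly when there is a Lie algebra of Killing fields
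$$\mathfrak g=\mathfrak h\oplus\{(X,S_X):X\in V\}$$
whose isotropy algebra $\mathfrak h$ annihilates $S$. Killing fields automatically preserve $Q$.

Let $\xi$ be a vector field whose centraliser among Killing fields is transitive, and let $\mathfrak k_\xi$ be the isotropy algebra of this centraliser. Put
$$D=-\nabla\xi,\qquad \xi_\mu=J_\mu\xi,\qquad V'=(\mathbb H\xi)^\perp .$$
Call $S$ *adapted to $\xi$* if every $(X,S_X)$ is a Killing field commuting with $\xi$. Then
$$S_X\xi=-DX .\tag{2}$$
Two adapted tensors differ by a map $V\to\mathfrak k_\xi$. Every $\mathfrak k_\xi$-invariant adapted tensor is a homogeneous structure.

Set $\tau=\operatorname{tr}(X\mapsto a(X)\xi)$. By (2),
$$\langle c(a),\xi\rangle=-\tau,\qquad\langle c(T),\xi\rangle=\tau+\operatorname{tr}D.\tag{3}$$

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In negative scalar curvature we normalise the metric so that
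$$\begin{aligned}R(X,Y)&=R^E(X,Y)-\tfrac12\sum\langle X,J_\alpha Y\rangle J_\alpha,\\ R^E(X,Y)&=-\tfrac14\sum J_\mu X\wedge J_\mu Y+R_1(X,Y).\end{aligned}\tag{4}$$
Here $R_1$ is an algebraic curvature tensor with values in $\mathfrak{sp}(n)$, and it vanishes only for $\mathbb HH^n$.

### 3.1. The Cortés models

We use the classification of Alekseevsky spaces [Al, dWVP, C1] in the form given by Cortés [C2]; see also [Fr, §2]. Every Alekseevsky space other than $M_G$ is a homogeneous space of a Lie algebra
$$\mathfrak g(W)=\mathbb R\xi\oplus\mathfrak{so}(3,q)\oplus W\oplus\mathbb R^{3,q},$$
with isotropy $\mathfrak{so}(3)\oplus\mathfrak{so}(q)$. The following facts are quoted.

**(C1)** $W$ is a module over $C\ell^0_{3,q}$. The algebra is graded by $\operatorname{ad}\xi$, which has eigenvalues $0,0,\frac12,1$ on the four summands.

**(C2)** The reductive complement is the orthogonal sum
$$V=\mathbb R\xi\oplus\mathbb R^3\oplus\mathbb R^q\oplus(\mathbb R^3\wedge\mathbb R^q)\oplus W,$$
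with $|\xi|=1$ and $Q\xi=\mathbb R^3$. For $v\in\mathbb R^q$, the vector $J_\alpha v$ is a fixed multiple of $\xi_\alpha\wedge v$. The space $\mathbb R^3\wedge\mathbb R^q$ acts on $W\oplus\mathbb R^{3,q}$ by symmetric endomorphisms. The algebra $\mathfrak{so}(3)$ has a basis $\mathfrak J_\alpha$, where $\mathfrak J_\alpha$ has $Q$-component $J_\alpha$ and equals $J_\alpha$ on $W$.

**(C3)** The symmetric cases are:

- $W=0$, $q\ge1$, giving $\mathrm{Gr}_{\mathbb R}^{q+1}$;
- $q=0$, giving $\mathbb HH^n$;
- $q=1$, giving $\mathrm{Gr}^n_{\mathbb C}$;
- $q=3$ with $W$ isotypic, giving $\mathrm{Gr}^n_{\mathbb R}$;
- $q=4,5,7,11$ with $W$ irreducible, giving the spaces of $F_4,E_6,E_7,E_8$.

In every model, $V_0=W^\perp$ is tangent to a totally geodesic quaternionic submanifold $\mathrm{Gr}_{\mathbb R}^{q+1}$. We call it the *core*.

**(C4)** If $M$ is not symmetric, its full isometry algebra is the extension of $\mathfrak g(W)$ by skew derivations acting only on $W$ [dWVV, AC2]. In particular, all Killing fields commute with the invariant vector field defined by $\xi$.

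We draw some consequences. The homogeneous structure $S^{\rm can}$ of the complement $V$ is given by
$$2\langle S^{\rm can}_XY,Z\rangle=\langle[X,Y]_V,Z\rangle-\langle[Y,Z]_V,X\rangle+\langle[Z,X]_V,Y\rangle.\tag{5}$$
Hence $D=\operatorname{ad}\xi|_V$ and $c(S^{\rm can})=(\operatorname{tr}D)\xi$. Also $S^{\rm can}_X=0$ for $X\in\ker D$.

By $\mathfrak{so}(3)$-equivariance, $a^{\rm can}$ is therefore a multiple of $\sum\xi_\alpha^\flat\otimes J_\alpha$. The multiple is $-\frac12$, because $S^{\rm can}_{\xi_1}\xi=-\xi_1$ and $S^{\rm can}_{\xi_1}\xi_2=0$.

For $\lambda\in\mathbb R^3$ define the adapted tensor
$$S(\lambda)=S^{\rm can}+\sum(\lambda_\alpha+\tfrac12)\,\xi_\alpha^\flat\otimes\mathfrak J_\alpha .$$
Since $\mathfrak J_\alpha\xi_\alpha=0$, it satisfies
$$a=\sum\lambda_\alpha\xi_\alpha^\flat\otimes J_\alpha,\quad \tau=\sum\lambda_\alpha,\quad c(a)=-\tau\xi,\quad c(T)=(\tau+\operatorname{tr}D)\xi.\tag{6}$$
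If the $\lambda_\alpha$ are equal, it is a homogeneous structure for $\mathfrak g(W)$, and $S_2=0$.

For $v\in\mathbb R^q$ define $\Gamma_v\in\mathfrak{so}(W)$ by $\langle\Gamma_vw,w'\rangle=-\frac12\langle[w,w'],v\rangle$. By (5), both $S^{\rm can}_v$ and $S^{\rm can}_\bullet v$ compress to $\Gamma_v$ on $W$. Applying (5) to $S^{\rm can}_wJ_\alpha v=J_\alpha S^{\rm can}_wv$ gives
$$J_\alpha\Gamma_v=-\operatorname{ad}(J_\alpha v)|_W.\tag{7}$$
The right side is symmetric, so $\Gamma_v$ commutes with $Q$. It is also a multiple of Clifford multiplication by $\xi_\alpha v$, so $\Gamma_v^2$ is a fixed negative multiple of $|v|^2$.

The algebra $\mathfrak k_\xi$ preserves $\mathbb H\xi$ and $D$, and hence preserves $\mathbb R^q$ and $W$. It also preserves $\Gamma$, because
$$\langle(\nabla_wD)v,w'\rangle=\langle[S^{\rm can}_w,D]v,w'\rangle=\tfrac12\langle\Gamma_vw,w'\rangle .$$

### 3.2. Symmetric spaces

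Let $M$ be symmetric and non-compact, with isotropy algebra $\mathfrak k=\mathfrak k_E\oplus Q$. Any non-zero $\xi\in V$ extends to the field of constant length pointing to the corresponding point at infinity. Its centraliser is a transitive parabolic subalgebra, and
$$D=\big(-R(\cdot,\xi)\xi\big)^{1/2}.$$
A tensor is adapted exactly when it takes values in $\mathfrak k$ and satisfies (2). In a symmetric Cortés model this field agrees with that of §3.1, since $S^{\rm can}_\xi=0$ gives $R(\cdot,\xi)\xi=-D^2$ there.

**Lemma 2.** *If $S\ne0$ is a homogeneous structure, then $M$ is an Alekseevsky space and $S$ is adapted to some $\xi$. If $M$ is not symmetric, we may take the $\xi$ of §3.1. If $M$ is symmetric, we may take $\xi$ on an edge of a Weyl chamber. In all cases $S_1+S_3\ne0$.*

*Proof.* By [BL, Corollary C], $M$ is a compact Wolf space or an Alekseevsky space. The non-symmetric case follows from (C4).

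Let $M$ be symmetric. Then $\mathfrak g$ is a proper subalgebra of the isometry algebra, since otherwise $S$ would be invariant under $-\mathrm{Id}\in\exp Q$. By Onishchik's classification [On], no proper subalgebra is transitive on a compact Wolf space.

In the non-compact case, a maximal proper subalgebra is parabolic or has a proper totally geodesic orbit ([Mo]; see [BT, §3]). So $\mathfrak g$ lies in a maximal parabolic subalgebra, which gives $\xi$.

The last assertion follows from (3), since $\operatorname{tr}D>0$. ∎

For $\mathrm{Gr}^m_{\mathbb R}$ we take $V=\mathbb H^m$, regarded also as the real $m\times4$ matrices. The algebra $Q$ acts by left multiplication. The algebra $\mathfrak k_E$ consists of the maps $Y\mapsto AY+Yp$ with $A\in\mathfrak{so}(m)$ and $p\in\operatorname{Im}\mathbb H$. The curvature is
$$R(X,Y)Z=-(XY^t-YX^t)Z-Z(Y^tX-X^tY).$$
The vector $\xi$ of §3.1 is a unit matrix of rank one in the core.

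A maximal flat consists of the vectors
$$\xi=(t_1i,\,t_2j,\,t_3k,\,t_4,\,0,\dots,0),$$
truncated if $m<4$. Write $[x,y,z]=(x,yk,zj,0,\dots,0)$ for real $x,y,z$. Let $Z_1$ be the space of these vectors, and define $Z_2,Z_3$ cyclically. When $t_4=0$,
$$\begin{gathered}D[1,0,0]=|t_1|\,[1,0,0],\qquad D[0,1,\pm1]=|t_2\mp t_3|\,[0,1,\pm1],\\ i\xi=[-t_1,t_2,-t_3],\qquad \xi i=[-t_1,-t_2,t_3].\end{gathered}\tag{8}$$

The space $M_G$ is totally geodesic in $\mathrm{Gr}^3_{\mathbb R}$. Its tangent space is $\{X:X_1i+X_2j+X_3k=0\}$, and its flat is $t_1+t_2+t_3=0$. Every other symmetric $M\ne\mathbb HH^n$ has the same rank as its core. Its restricted root system is $B_2,B_3,B_4,D_4,BC_2$ or $F_4$.

In all these spaces, including $M_G$, the longest roots have multiplicity one and are conjugate to $t_1-t_2$. By (8), this root has
$$\text{coroot }\ \xi=(i,-j,0,\dots),\qquad|\xi|^2=2,\qquad\text{root space }\ \mathbb RJ_3\xi\subset V.\tag{9}$$

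**Lemma 3.** *If $M\neq\mathbb HH^n$ is symmetric and non-compact, no non-zero element of $\mathcal{QK}_5$ takes values in $\mathfrak k_E$.*

*Proof.* Such an element would give a non-zero element of the first prolongation of $\mathfrak k_E^{\mathbb C}\subsetneq\mathfrak{sp}(E)$.

For $\mathrm{Gr}^n_{\mathbb C}$, this algebra preserves a non-degenerate symmetric form on $E=\mathbb C^n\oplus\mathbb C^{n*}$, so its prolongation is zero. In the other cases it is irreducible on $E$. By the theorem of Cartan and Kobayashi–Nagano [KN], an irreducible complex linear Lie algebra with non-zero first prolongation is $\mathfrak{sl}(E)$ or $\mathfrak{sp}(E)$, or contains the identity. ∎

## 4. Quaternionic hyperbolic space

**Proposition 4.** *The types of non-zero homogeneous structures on $\mathbb HH^n$ are exactly $3$, $14$, $134$, $235$, $145$, $345$, $1245$, $1345$, $2345$ and $12345$.*

*Proof.* Use the model with $q=0$. Then $V=\mathbb H\xi\oplus W$ is a solvable subalgebra, and $\mathfrak k_\xi=\mathfrak{so}(3)\oplus\mathfrak{sp}(W)$.

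The tensor $S^*=2R^E(\cdot,\xi)$ has type $3$, satisfies (2) and is $\mathfrak k_\xi$-invariant. It equals $S(0,0,0)$, because their difference is an equivariant map $V\to\mathfrak{sp}(W)$. This is the structure found in [CGS].

*Step 1: the restriction of $a$ to $Q\xi$.* By Lemma 2 we may write $S=S^{\rm can}+\varphi$, where $\varphi:V\to\mathfrak k_\xi$ is $\mathfrak h$-equivariant and $X+\varphi(X)\in\mathfrak g$.

The operators $\operatorname{ad}\xi$ and $\operatorname{ad}\varphi(\xi)$ commute and are semisimple, with real and imaginary spectrum respectively. So $\operatorname{ad}\xi$ is a polynomial in their sum, and it preserves $\mathfrak g$. Hence $DX=[\xi,X+\varphi(X)]\in\mathfrak g$, and therefore
$$\varphi(Q\xi)\subset\mathfrak h .$$

The projection of $\mathfrak h$ to $\mathfrak{so}(3)$ has dimension $0$, $1$ or $3$. By equivariance, in a suitable basis of $Q$ we get $a(\xi_\alpha)=\lambda_\alpha J_\alpha$, where
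$$\lambda_1=\lambda_2=\lambda_3\qquad\text{or}\qquad\lambda_2=\lambda_3=-\tfrac12.\tag{10}$$

*Step 2: the case $S_4=0$ or $S_5=0$.* Put $U=T-S^*$. By (2), $U_X\xi=-a(X)\xi$. Thus every $U_X$ preserves $\mathbb H\xi$ and $W$.

If $S_4=0$, apply Lemma 1(c) with $\ell\subset W$, $Z\in\mathbb H\xi$, and then with $\ell=\mathbb H\xi$, $Z\in W$. This gives $U_3=0$. So in either case
$$U_X=\kappa\operatorname{pr}(U_\bullet X),\qquad\kappa\in\{2,-4\}.$$
It follows that $U_X|_W=0$ for $X\in\mathbb H\xi$, and $U_X|_{\mathbb H\xi}=0$ for $X\in W$. In particular, $a|_W=0$.

Put $z=a(\xi)\xi$. Then $-U_\bullet\xi$ is the sum of a symmetric map and $\xi^\flat\otimes z$. Hence $-z=U_\xi\xi=-\frac\kappa4z$, so $z=0$ and
$$a=\sum\lambda_\alpha\xi_\alpha^\flat\otimes J_\alpha .$$
There are now three cases.

- *$\lambda=0$.* Then $U$ is supported on $W$, and $\varphi(\xi_\alpha)=\frac12\mathfrak J_\alpha\in\mathfrak h$. The group generated by the $\mathfrak J_\alpha$ fixes $U$ and contains an element acting as $-1$ on $W$. So $U=0$ and $S=S^*$.
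- *$\lambda\neq0$ and $S_4=0$.* Then $0\ne U\in\mathcal{QK}_5$, and $c(U)=0$ gives $\sum\lambda_\alpha=0$. The type is $235$.
- *$\lambda\ne0$ and $S_5=0$.* The compression of $U$ to $\mathbb H\xi$ lies in $\mathcal{QK}_3$ of that line. So $\lambda_\alpha=-\langle U_{\xi_\alpha}\xi,\xi_\alpha\rangle$ is independent of $\alpha$. By the previous case, $S_4\neq0$. The type is $14$ or $134$.

If instead both $S_4$ and $S_5$ are non-zero, Lemma 2 leaves only the last six types in the statement.

*Step 3: existence.* Let $\lambda$ satisfy (10), and let $B\in\mathfrak{sp}(W)$. Then $S(\lambda)+\xi^\flat\otimes B$ is a homogeneous structure for $\mathfrak h\ltimes V$. Here $\mathfrak h=\mathfrak{so}(3)+\mathbb RB$ in the first case of (10), and $\mathfrak h=\mathbb R\mathfrak J_1+\mathbb RB$ in the second. Formulas (6) still hold.

If $B=0$, then $U$ is supported on $\mathbb H\xi$. For equal $\lambda_\alpha$ we have $U_5=0$, since $\mathcal{QK}_5$ of this line has no $\mathfrak{so}(3)$-invariants. By (6) we obtain the types $3$, $14$ and $134$. For $\lambda=(1,-\frac12,-\frac12)$ we have $c(U)=0$, so $U\in\mathcal{QK}_5$ and the type is $235$.

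If $B\ne0$, then $U_\xi|_W\neq0$, so $S_4$ and $S_5$ are non-zero by Step 2. We may take $\tau=0$, $\tau=-\operatorname{tr}D=-(2n+1)$, or $\tau$ generic. Each choice is possible with the $\lambda_\alpha$ equal and with them unequal. By (6), this gives the other six types. ∎

## 5. Structures with $S_4=0$

**Proposition 5.** *Let $M\ne\mathbb HH^n$. A non-zero homogeneous structure with $S_4=0$ has type $135$ or $1235$. Type $135$ occurs exactly on the spaces $\mathrm{Gr}^n_{\mathbb R}$. Type $1235$ occurs exactly on the non-compact symmetric spaces other than $\mathbb HH^n$.*

*Proof.* Take $\xi$ as in Lemma 2.

*Step 1: $M$ is symmetric.* By Lemma 1(c) and (2), the compression of $D$ to a quaternionic line $\ell\subset V'$ has trace independent of $\ell$. In a Cortés model this trace is $1$ for $\ell=\mathbb Hv$ with $v\in\mathbb R^q$, and it is $2$ for $\ell\subset W$. A non-symmetric model has $q>0$ and $W\ne0$, so it is excluded.

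*Step 2: the form of $S$.* The Bianchi identity gives $R_1(\cdot,v)\in\mathcal{QK}_5$ for every $v\in V$. By (4), there is a $v$ with $T-R^E(\cdot,v)\in\mathcal{QK}_5$. By Lemma 3, $T=R^E(\cdot,v)$. Thus, for some $b:V\to Q$,
$$S_X=R(X,v)+b(X),\qquad R(X,v)\xi+b(X)\xi=-DX.\tag{11}$$
The nullity of $R_1$ is a proper $\mathfrak k$-invariant subspace, so it is zero. Hence $v\neq0$ implies $S_3\neq0$ and $S_5\ne0$.

By (11), $\langle R(X,v)\xi,Y\rangle$ is symmetric in $X,Y\in(Q\xi)^\perp$. By the Bianchi identity, $R(v,\xi)$ therefore compresses to zero on $(Q\xi)^\perp=\mathbb R\xi\oplus V'$. Compressing to $V'$ shows that its $Q$-component vanishes, that is, $v\perp Q\xi$. Also $R(v,\xi)\xi\in Q\xi$. So $\langle R(v,\xi)\xi,v\rangle=0$, and $v$ and $\xi$ lie in a common maximal flat $\mathfrak a$.

Let $\mathfrak p_\beta\subset V$ be the root spaces. By (11), the map $N=b(\cdot)\xi$ vanishes on $\ker D$, and
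$$N|_{\mathfrak p_\beta}=\beta(\xi)\big(\beta(v)-1\big)\qquad\text{when }\beta(\xi)>0 .$$

*Step 3: the case $b=0$.* Here $\beta(v)=1$ whenever $\beta(\xi)>0$. So $v\ne0$, and the type is $135$ by (4). Moreover, the sum of two roots positive on $\xi$ is never a root. This requires a simple root with coefficient $1$ in the highest root. It excludes $BC_2$, $G_2$ and $F_4$, so $M=\mathrm{Gr}^n_{\mathbb R}$.

*Step 4: the case $b\ne0$.* Let $\theta$ be any root with $\theta(\xi)>0$ and $\theta(v)\ne1$. Then $\mathfrak p_\theta\subset Q\xi$; choose $0\neq J\xi\in\mathfrak p_\theta$ with $J\in Q$. For $\eta\in\ker\theta$ we have $R(J\xi,\eta)=0$, and its $Q$-component gives $\langle\xi,\eta\rangle=0$. So we may rescale $\xi$ to be the coroot $\theta^\vee$.

It follows that $\beta(v)=1$ for every root $\beta\notin\mathbb R\theta$ with $\beta(\xi)>0$. Apply this to $\beta$ and to $-s_\theta\beta=\beta(\theta^\vee)\theta-\beta$, and add:
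$$\beta(\theta^\vee)\,\theta(v)=2 .$$
Thus the positive Cartan integers $\beta(\theta^\vee)$, for $\beta\notin\mathbb R\theta$, are all equal and are different from $2$.

If $\theta$ is not a longest root, then the value $2$ occurs in $B_r$, $BC_2$ and $F_4$, while both $1$ and $3$ occur in $G_2$. So $\theta$ is a longest root, the integers equal $1$, and $\theta(v)=2$. In particular, $\theta$ is unique.

By (9), $\langle v,\xi\rangle=2$, and $N$ has rank one and trace $2$. Non-zero elements of $\mathcal{QK}_1$ have rank three, so $b\notin\mathcal{QK}_1$ and $S_2\ne0$. By (4),
$$\tau=-\tfrac32\langle v,\xi\rangle+2=-1,$$
so $S_1\ne0$. The type is $1235$.

*Step 5: existence.* On $\mathrm{Gr}^n_{\mathbb R}$, take a unit $\xi$ of rank one. Then $D^2=D$, so $S_X=R(X,\xi)$ satisfies (2).

On any non-compact symmetric $M\ne\mathbb HH^n$, take $\xi$ as in (9). Then $D$ has eigenvalues $0,1,2$, and the last eigenspace is $\mathbb R\xi_3$. So
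$$S_X=R(X,\xi)+\langle X,\xi_3\rangle J_3\tag{12}$$
satisfies (2). The algebra $\mathfrak k_\xi$ kills $\xi_3$ and hence commutes with $J_3$.

Both tensors are therefore adapted and $\mathfrak k_\xi$-invariant. They have $S_4=0$, and their types are given by Steps 3 and 4. ∎

## 6. The space $M_G$

**Proposition 6.** *Every non-zero homogeneous structure on $M_G$ has $S_5\neq0$. If it has $S_2=0$, then $S_1\ne0$ and $S_3\neq0$. Each of $\mathcal{QK}_{1245}$, $\mathcal{QK}_{1345}$ and $\mathcal{QK}_{2345}$ contains a non-zero homogeneous structure on $M_G$.*

*Proof.* Identify $\mathbb H^3$ with $\mathbb H\otimes\operatorname{Im}\mathbb H$. The isotropy group acts by $x\otimes y\mapsto gx\bar h\otimes hy\bar h$, for unit quaternions $g,h$. Let $\rho_1,\rho_2,\rho_3\in\mathfrak k_E$ correspond to $i,j,k$ in the second factor, and write $T=\sum r_\alpha\otimes\rho_\alpha$.

The space $V\cap Z_1$ has the orthogonal basis $s=[2,1,-1]$, $l=[0,1,1]$. We have $Ds=|t_1|s$ and $Dl=|t_2-t_3|\,l$, and
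$$J_1\xi=\tfrac12\big(-t_1s+(t_2-t_3)l\big),\qquad\rho_1\xi=\tfrac12\big(t_1s+3(t_2-t_3)l\big).$$
The cyclic analogues also hold. If $t_1\ne0$ and $t_2\neq t_3$, the $Z_1$-component of (2) gives
$$a_1(s)=\tfrac32\operatorname{sgn}t_1,\qquad a_1(l)=r_1(l)=-\tfrac12\operatorname{sgn}(t_2-t_3).\tag{13}$$
By Lemma 2 we may take $t=(1,-1,0)$ or $t=(1,1,-2)$. In both cases (13) and its analogue for the index $2$ apply.

Suppose $S_5=0$. The three quadrics spanning $\mathfrak k_E^{\mathbb C}\subset S^2E$ define the twisted cubic, and their linear syzygies form a two-dimensional space. So the tensors $T\in V^*\otimes\mathfrak k_E$ with $T_5=0$ form a four-dimensional submodule. Since
$$E\otimes\mathfrak k_E^{\mathbb C}=S^5\mathbb C^2\oplus S^3\mathbb C^2\oplus\mathbb C^2,$$
there is only one such submodule. It is the invariant family $r_\alpha(X)=\langle X_\alpha,x\rangle$, $x\in\mathbb H$. Then $r_1(l)=0$, contradicting (13).

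Suppose $S_2=0$, so that $a_\alpha=\langle\cdot,J_\alpha\eta\rangle$. Let $(\eta_1i,\eta_2j,\eta_3k)$ be the component of $\eta$ in the flat, with $\sum\eta_\alpha=0$. Then (13) and its analogue give
$$\eta_1=-\tfrac12\operatorname{sgn}t_1,\qquad\eta_2=-\tfrac12\operatorname{sgn}t_2,\qquad\eta_2-\eta_3=-\tfrac12\operatorname{sgn}(t_2-t_3).$$
For $t=(1,1,-2)$ these equations are inconsistent. For $t=(1,-1,0)$ they give $\tau=3\langle\eta,\xi\rangle=-3$, while $\operatorname{tr}D=6$. By (3), $S_1\ne0$ and $S_3\ne0$.

For existence take $t=(1,-1,0)$. Then $\mathfrak k_\xi$ is spanned by $\mathfrak J=J_3-\frac13\rho_3$. Adding $\sigma\,\xi_3^\flat\otimes\mathfrak J$ to (12) gives a homogeneous structure for every $\sigma\in\mathbb R$. Its traces $c(a)$ and $c(T)$ are multiples of $\xi$, and $\tau=2\sigma-1$. The values $\sigma=\frac12,\,-1,\,-\frac52$ make $S_1$, $S_2$, $S_3$ vanish respectively. ∎

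## 7. Structures with $S_5=0$

**Lemma 7.** *In a Cortés model with $q\ge2$ and $W\neq0$, suppose a tensor adapted to $\xi$ has $S_5=0$. Then $q=3$ and $W$ is isotypic.*

*Proof.* Write $S=S^{\rm can}+\varphi$. For $v\in\mathbb R^q$, the map $T_\bullet v$ compresses to $\Gamma_v$ on $W$. By (1), $T_v$ compresses to $-4\Gamma_v$. Thus
$$\varphi(v)|_W=-5\Gamma_v+a(v).$$
Since $\varphi(v)$ preserves $\Gamma$, we get $-5[\Gamma_v,\Gamma_{v'}]=\Gamma_{\varphi(v)v'}$.

Rescale $\Gamma$ to $\gamma$ with $\gamma_v^2=-|v|^2$. For orthonormal $v_1,v_2$ we obtain $\gamma_{v_1}\gamma_{v_2}=\gamma_{v_3}$ for some $v_3$. The Clifford relations force $v_1,v_2,v_3$ to be orthonormal. For a fourth orthonormal vector $v_4$, the invertible operator $\gamma_{v_4}$ would both commute and anticommute with $\gamma_{v_3}$. So $q=3$, and $\gamma_{v_1}\gamma_{v_2}\gamma_{v_3}=-1$.

By (7), the volume element of $C\ell^0_{3,3}$ acts on $W$ as a scalar. Hence $W$ is isotypic. ∎

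**Lemma 8.** *On $\mathrm{Gr}^m_{\mathbb R}$, let $T_XY=A_XY+Yp(X)$ have $T_5=0$. Then there are $u\in\mathbb H^m$ and totally skew $f_{srl}\in\mathbb H$ such that*
$$p(X)=\operatorname{Im}\sum_s\bar u_sX_s,\qquad(A_X)_{rl}=\langle u_r,X_l\rangle-\langle u_l,X_r\rangle+\sum_s\langle f_{srl},X_s\rangle .$$
*Moreover, $c(T)=(m-4)u$. Conversely, the tensor $T^u$ obtained by taking $f=0$ has $T^u_5=0$.*

*Proof.* The $\mathbb H$-linear part of $y\mapsto\langle f,y\rangle x$ is $y\mapsto\frac14y\bar fx$. That of $y\mapsto xy$ is $y\mapsto y\operatorname{Re}x$. So four times the $\mathbb H$-linear part of $T^u_\bullet X$ is $Y\mapsto(\sum_lY_lm_{rl})_r$, where
$$m_{rl}=-\delta_{rl}\sum_s\bar u_sX_s+\bar u_rX_l-\bar u_lX_r+4\langle u_l,X_r\rangle .$$
Its skew-Hermitian part is
$$\tfrac12(m_{rl}-\overline{m_{lr}})=-\delta_{rl}\,p(X)+\langle u_l,X_r\rangle-\langle u_r,X_l\rangle .$$
Hence $T^u$ satisfies (1).

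Now let $T$ be given. Its compression to each coordinate line lies in $\mathcal{QK}_3$ of that line. That module is four-dimensional, so it is the family $T^u$ for $m=1$. Therefore $p$ has the stated form.

After subtracting $T^u$ we have $p=0$ and $(A_X)_{rl}=\sum\langle f_{srl},X_s\rangle$, with $f$ skew in $r,l$. Equation (1) now reads
$$(A_X)_{rl}=-\tfrac12\sum_s(\bar f_{lrs}X_s-\bar X_sf_{rls}).$$
Its imaginary part gives $f_{lrs}=-f_{rls}$, so $f$ is totally skew.

The $f$-term contributes nothing to $c(T)$. The three terms of $T^u$ contribute $mu-u-3u$. ∎

**Proposition 9.** *Let $M\ne\mathbb HH^n$ carry a homogeneous structure $S\ne0$ with $S_5=0$. Then $M$ is $\mathrm{Gr}^n_{\mathbb R}$ or $\mathrm{Gr}^n_{\mathbb C}$, and $S$ has type $14$, $134$ or $1234$. Type $14$ forces $M=\mathrm{Gr}^4_{\mathbb R}$ or $M=\mathrm{Gr}^3_{\mathbb C}$.*

*Proof.* By Lemmas 2 and 7, $M$ is symmetric. By Proposition 6, $M\ne M_G$. By Proposition 5, $S_4\neq0$.

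Fix a Cortés model, with $W=0$ if $M=\mathrm{Gr}^n_{\mathbb R}$, and put $m=q+1$. Up to the Weyl group and scaling, the edge vector $\xi$ lies in the flat of the core and has one of the coordinate vectors
$$(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,2,1,0),\quad\tfrac12(1,1,1,\pm1).$$
The first four represent the edges for the root system $F_4$. The last is needed only for $\mathrm{Gr}^n_{\mathbb R}$ with $n\ge4$.

The tangential part of a Killing field along a totally geodesic submanifold is Killing. So the compression of $S$ to the core is adapted to $\xi$, and Lemma 8 applies to it. Put
$$d_1=\langle u_1,i\rangle,\qquad d_2=\langle u_2,j\rangle,\qquad d_3=\langle u_3,k\rangle .$$

*Step 1: two tests, for $t_4=0$.* Suppose $\xi$ has a zero row. Let $X$ have the single entry $i$, $j$ or $k$ in that row, corresponding to $\alpha=1,2,3$. Then $DX=t_\alpha X$ and $\langle S_X\xi,X\rangle=-t_\alpha d_\alpha$. Therefore
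$$d_\alpha=1\quad\text{whenever }t_\alpha>0\text{ and }\xi\text{ has a zero row.}\tag{14}$$

Next suppose $t_1,t_2>0$ and $t_2\ge t_3\ge0$, and take $X=[x,y,z]$. Then
$$P:=\langle p(X),i\rangle=-d_1x-d_2y+d_3z,\qquad(A_X)_{23}=fx-d_3y+d_2z,$$
where $f=\operatorname{Re}f_{123}$. By (8), the $Z_1$-component of (2) is
$$a_1(X)[-t_1,t_2,-t_3]+P[-t_1,-t_2,t_3]+(A_X)_{23}[0,t_3,-t_2]=-[t_1x,\ t_2y-t_3z,\ t_2z-t_3y].$$
The first entry gives $a_1(X)=x-P$. The other two become $t_2F+t_3G=0$ and $t_3F+t_2G=0$, where
$$F=(1+2d_1)x+(1+2d_2)y-2d_3z,\qquad G=fx-d_3y+(d_2-1)z .$$
For $m=2$, omit $z$, $t_3$ and the last equation. We draw three conclusions.

- If $m\ge3$ and $t_2>t_3$, then $F=G=0$. This gives both $d_2=-\frac12$ and $d_2=1$. So $(1,2,1,0)$ is impossible, and $(1,1,0,0)$ requires $m=2$.
- If $m=2$ and $t=(1,1)$, then $d_1=d_2=-\frac12$.
- If $t=(1,1,1,0)$, then $F+G=0$ gives $d_2=d_3=-1$, and cyclically $d_1=-1$. By (14), $m=3$.

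Lemma 7 excludes $(1,0,0,0)$ on the four exceptional spaces with root system $F_4$. So $M$ is $\mathrm{Gr}^n_{\mathbb R}$ or $\mathrm{Gr}^n_{\mathbb C}$.

*Step 2: traces.* Compression to a quaternionic subspace containing $\xi$ does not change $\tau$. Let $D_0$ be the restriction of $D$ to the core. By (3) and Lemma 8,
$$\tau=(m-4)\langle u,\xi\rangle-\operatorname{tr}D_0 .$$
For $t=\frac12(1,1,1,\pm1)$ we compress further to the first four rows, and use this formula with $m=4$. The remaining cases are as follows.

| $M$ | $t$ | $\langle u,\xi\rangle$ | $\operatorname{tr}D_0$ | $\tau$ | $\operatorname{tr}D$ |
|---|---|---|---|---|---|
| $\mathrm{Gr}^n_{\mathbb R}$ | $(1,0,0,0)$ | $1$ | $n+2$ | $-6$ | $n+2$ |
| $\mathrm{Gr}^n_{\mathbb C}$ | $(1,0)$ | $1$ | $4$ | $-6$ | $2n$ |
| $\mathrm{Gr}^n_{\mathbb C}$ | $(1,1)$ | $-1$ | $6$ | $-4$ | $2n+2$ |
| $\mathrm{Gr}^3_{\mathbb R}$ | $(1,1,1)$ | $-3$ | $9$ | $-6$ | $9$ |
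| $\mathrm{Gr}^n_{\mathbb R}$, $n\geq4$ | $\frac12(1,1,1,\pm1)$ | not needed | $6$ | $-6$ | $2n-2$ |

By (3), $S_1\ne0$ in every case. Also $S_3=0$ is possible only on $\mathrm{Gr}^4_{\mathbb R}$ (first or last row) and on $\mathrm{Gr}^3_{\mathbb C}$ (second row).

*Step 3: in these three rows, $S_2=0$.* Here $D=1$ on $Q\xi$, and $\mathfrak k_\xi$ acts on $Q\xi$ as $\mathfrak{so}(3)$.

By (2), $T_Y$ preserves $\mathbb H\xi$ and $V'$ for $Y\in\mathbb H\xi$. By (1), for $X\in V'$ the compression of $T_X$ to $\mathbb H\xi$ therefore vanishes. Then (2) gives $a|_{V'}=0$.

Equation (1) also gives $T_{\xi_\mu}|_{V'}=4\operatorname{pr}(J_\mu D|_{V'})$, which is independent of $S$. Hence, for $g\in\exp\mathfrak k_\xi$ and $X\in\mathbb H\xi$,
$$(g\cdot T-T)_X\in\mathfrak k_E\cap\mathfrak{sp}(\mathbb H\xi).$$
This intersection is a submodule of the irreducible $\mathfrak k_\xi$-module $\mathfrak{sp}(\mathbb H\xi)$. If it were non-zero, $\mathcal{QK}_5$ of the line $\mathbb H\xi$ would contradict Lemma 3. So it is zero.

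By (2), $a$ is then $\mathfrak k_\xi$-invariant. It is therefore a multiple of $\sum\xi_\alpha^\flat\otimes J_\alpha$, which lies in $\mathcal{QK}_1$. ∎

**Proposition 10.** *Each $\mathrm{Gr}^n_{\mathbb R}$ and $\mathrm{Gr}^n_{\mathbb C}$ has a non-zero homogeneous structure in $\mathcal{QK}_{134}$. On $\mathrm{Gr}^4_{\mathbb R}$ and $\mathrm{Gr}^3_{\mathbb C}$ there is one of type $14$. Each $\mathrm{Gr}^n_{\mathbb C}$ has one of type $1234$.*

*Proof.* *The space $\mathrm{Gr}^n_{\mathbb R}$.* Take $\xi=(1,0,\dots,0)\in\mathbb H^n$. Then
$$DX=(\operatorname{Im}X_1,\operatorname{Re}X_2,\dots,\operatorname{Re}X_n),\qquad T^\xi_X\xi=(\operatorname{Im}X_1,-\operatorname{Re}X_2,\dots,-\operatorname{Re}X_n).$$
So the $\mathfrak k_\xi$-invariant tensor
$$S=T^\xi-2\sum\xi_\alpha^\flat\otimes J_\alpha\tag{15}$$
satisfies (2). By Lemma 8 it lies in $\mathcal{QK}_{134}$, and $S_3=0$ when $n=4$.

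*The space $\mathrm{Gr}^n_{\mathbb C}$.* Use the model with $q=1$ and a unit $v\in\mathbb R^q$. Extend $\Gamma_v$ by zero off $W$. By (7) it commutes with $\mathfrak{so}(3,1)$. The map
$$(w,w')\mapsto[\Gamma_vw,w']+[w,\Gamma_vw']\in\mathbb R^{3,1}$$
is equivariant and has image orthogonal to $v$, so it vanishes. Thus $\Gamma_v$ is a skew derivation, and
$$S=S(-2,-2,-2)-5\,v^\flat\otimes\Gamma_v$$
is a homogeneous structure for $\mathbb R\Gamma_v\ltimes\mathfrak g(W)$. By (6), $S_2=0$ and $c(T)=(2n-6)\xi$, so $S_3=0$ when $n=3$.

We check (1) using the splitting $V=V_0\oplus W$.

- Components with an odd number of arguments in $W$ vanish by $\mathfrak{so}(3)$-invariance.
- On the core, $\mathfrak k_\xi=\mathfrak{so}(3)$, so an adapted tensor is determined by $a$. The compression of $S$ to $V_0$ is therefore (15).
- On $W$, the maps $T_\bullet\xi_\mu$ and $T_\bullet J_\mu v$ compress to $-\frac12J_\mu$ and $J_\mu\Gamma_v$. Their projections under $\operatorname{pr}$ vanish, except for $\operatorname{pr}\Gamma_v=\Gamma_v$. Correspondingly, $T_v$ compresses to $-4\Gamma_v$, and $T_\xi=T_{J_\alpha v}=0$. Finally, $T_{\xi_\alpha}$ compresses to zero by equivariance, since $\mathfrak{so}(3)$ acts trivially on $\mathfrak{sp}(W)$.

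So $S_5=0$. In the two special cases the type is exactly $14$, by Proposition 9.

*Type $1234$.* Realise the tangent space of $\mathrm{Gr}^n_{\mathbb C}$ as $\mathbb H^n$, with $Q$ acting on the left and $\mathfrak k_E=\mathfrak u(n)$ on the right. The vector $\xi=(1,0,\dots,0)$ has rank one in $\mathbb C^2\otimes\mathbb C^n$, so it points along the coroot of a longest root. Rescale the metric so that this coroot is the unit vector $\xi$.

Then $\operatorname{im}D=\mathfrak k\xi=Q\xi\oplus\mathbb C^{n-1}$. On this space, $D=2$ on $\mathbb R\xi_1$ and $D=1$ on its complement. Let $B\in\mathfrak u(n)$ be zero on $\mathbb H\xi$ and right multiplication by $i$ on $V'$. Then $D|_{V'}=\frac12(1-J_1B)$.

Writing $X'$ for the $V'$-component of $X$, set
$$T_X=2\langle X,\xi_1\rangle B-\sum_\mu(J_\mu DX')\wedge\xi_\mu,\qquad a=-2\xi_1^\flat\otimes J_1-\xi_2^\flat\otimes J_2-\xi_3^\flat\otimes J_3 .$$
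Since $DX'\in\mathbb C^{n-1}$, the tensor $S=T+a$ takes values in $\mathfrak k$. It is $\mathfrak k_\xi$-invariant and satisfies (2).

For the splitting $\mathbb H\xi\oplus V'$, the only non-trivial part of (1) is $T_{\xi_\mu}|_{V'}=4\operatorname{pr}(J_\mu D|_{V'})$. Both sides equal $2B$ for $\mu=1$ and vanish otherwise. So $S_5=0$. Since $a\notin\mathcal{QK}_1$, Proposition 9 shows that the type is $1234$. ∎

## 8. Proofs of the theorems

*Proof of Theorem B.* Proposition 4 treats $\mathbb HH^n$. On any other $M$, a non-zero structure with $S_4=0$ has type $135$ or $1235$, by Proposition 5. One with $S_5=0$ has type $14$, $134$ or $1234$, by Proposition 9. If $S_4$ and $S_5$ are both non-zero, Lemma 2 leaves six types, all of which occur on $\mathbb HH^n$. The types $135$, $1235$ and $1234$ occur for every $n\geq2$, by Propositions 5 and 10. ∎

*Proof of Theorem A.* By Lemma 2, only Alekseevsky spaces occur, and the subsets of $245$ give nothing.

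If $4\notin I$, the possible types are $3$, $235$, $135$ and $1235$. Propositions 4 and 5 say exactly where each occurs.

If $5\notin I$, the possible types are $3$, $14$, $134$ and $1234$. Propositions 4, 9 and 10 give the stated rows.

There remain the six classes that contain $45$ and meet $\{1,3\}$. On a Cortés model, (6) shows that $S(\lambda,\lambda,\lambda)$ lies in $\mathcal{QK}_{345}$ for $\lambda=0$, and in $\mathcal{QK}_{145}$ for $\lambda=-\frac13\operatorname{tr}D$. These structures are non-zero by (2), and each of the six classes contains one of them. The only other Alekseevsky space is $M_G$, which is settled by Proposition 6. ∎
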